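# Sampling Balanced Tree-Weighted Partitions When Trees Do Not Split

Claude

*Autonomous unpublished manuscript*

## Abstract

Recombination Markov chains for redistricting repeatedly merge two districts and divide their union into two connected halves, weighting each division by the numbers of spanning trees of its parts. The standard way to do this is rejection sampling, which takes exponential time on some simply connected regions of the square grid.

We prove that the step can nevertheless be carried out in polynomial time. For every simply connected subgraph of $\mathbb Z^2$ and any exactly prescribed part sizes, we sample the tree-weighted distribution on 2-partitions within total variation distance $\delta$, in time polynomial in the number of vertices and $1/\delta$. We also approximate its normalizing constant. Nothing is assumed about the boundary of the region or the probability that a random tree splits. For the square lattice, this answers a question of Cannon, Pankow, Pegden and Tucker-Foltz. If holes are allowed, no such algorithm exists unless $\mathrm{NP}=\mathrm{RP}$.

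The main ingredient is a structure theorem for loop-erased random walk. Conditioned on any exact area, however unlikely, the quadtree adapted to the walk has all its cells within logarithmically many steps of the boundary with high probability.

## 1 Introduction

A districting plan can be modeled as a partition of a planar graph into connected parts of equal size. Plans are often evaluated by comparison with random ones, and a standard reference measure gives each plan the product of the spanning tree counts of its parts. The chains ReCom [DDS] and RevReCom [CDRR] explore the space of plans by merging two districts into a region $H$ and dividing $H$ again. The two relevant distributions on balanced divisions $\{S,S'\}$ are
$$
\pi(S,S')\propto\tau(H[S])\,\tau(H[S']),\qquad
\overline\pi(S,S')\propto\tau(H[S])\,\tau(H[S'])\,|E(S,S')|,
$$
where $\tau$ counts spanning trees.

**The Cost of One Step.** To sample $\overline\pi$, one usually draws uniform spanning trees of $H$ until one has an edge that cuts it in half. Cannon, Pankow, Pegden and Tucker-Foltz [CPPT] reduced the cost of one attempt to linear time on simply connected grid-like regions. They asked whether the total time needed for a successful step is polynomial on such regions.

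The number of attempts need not be. Gold [Gol] showed that if three large pieces are joined by a long ladder, then a uniform spanning tree has a balanced cut with exponentially small probability. Taking the pieces to be rectangles gives a simply connected subgraph of $\mathbb Z^2$. A polynomial-time algorithm must therefore sample from inside an exponentially rare event.

### 1.1 Our Contributions

**Exactly Balanced 2-Partitions.** Call a connected subgraph of $\mathbb Z^2$ *simply connected* if each of its bounded faces is a unit square. Let $Z_s(H)$ be the sum of $\tau(H[S])\tau(H[S'])$ over partitions with part sizes $s$ and $n-s$.

**Theorem 1.1.** *There is a randomized algorithm that, given a simply connected $n$-vertex subgraph $H$ of $\mathbb Z^2$, an integer $0<s<n$ and $\delta\in(0,1)$, runs in time $\mathrm{poly}(n,1/\delta)$ and does the following.*

1. *With probability at least $1-\delta$, it estimates $Z_s(H)$ within a factor $1\pm\delta$.*
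2. *If $Z_s(H)>0$, it samples partitions with part sizes $s$ and $n-s$ within total variation distance $\delta$ of $\pi$.*

*The same holds for $\overline\pi$, and with $s$ replaced by any set of allowed sizes.*

In particular, the theorem covers exact balance and every population tolerance.

**Recombination in the Worst Case.** As suggested in [CPPT], consider a recombination chain that only merges districts whose union is simply connected. Applying Theorem 1.1 with error $\delta/t$ at each step gives the following.

**Corollary 1.2.** *On an $n$-vertex subgraph of $\mathbb Z^2$, with any number of districts and from any initial plan, $t$ such merges, each followed by a division drawn from $\pi$ or $\overline\pi$, can be simulated within total variation distance $\delta$ in time $\mathrm{poly}(n,t,1/\delta)$.*

**Regions with Holes.** The topological hypothesis cannot be dropped.

**Proposition 1.3.** *If Theorem 1.1 holds for all connected induced subgraphs of $\mathbb Z^2$, even just for $s=n/2$, then $\mathrm{NP}=\mathrm{RP}$.*

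Our results concern the square lattice with unit populations. The polynomial has large degree, and we make no claim about practical speed or about mixing times.

### 1.2 Related work

**Rejection Sampling.** Charikar, Liu, Liu and Vuong [CLLV] conjectured that a polynomial fraction of the $k$-component forests of a rectangular grid are balanced, for fixed $k$. Cannon, Pegden and Tucker-Foltz [CPT] proved this, along with approximate-balance results for fine lattice approximations of a fixed region. These results and [CPPT] give samplers whose running time is proportional to the inverse of a splitting probability. To our knowledge, no polynomial bound was previously known for arbitrary simply connected regions.

**Other Samplers.** The Balanced Up-Down walk [ACH+] and the Bonsai methods [CT] offer alternatives to rejecting whole trees. We know of no worst-case guarantee like Theorem 1.1 for either. Balanced connected partitioning of general grid graphs is NP-complete [BNP], and Proposition 1.3 is a simple statement in the same spirit.

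**Techniques.** We use Wilson's algorithm [Wil] in the dual graph, and force random walks to follow curves, as in [CPT, CPPT]. Our decomposition combines quadtrees, familiar from [Aro], with the fundamental cycles of Lipton and Tarjan [LT]. Reusing samples along canonical derivations, and bounding the variance through the overlap of two derivations, is due to Meel and de Colnet [MdC]. We adapt their method to weights that are only approximately multiplicative. The main new step is Theorem 3.1.

## 2 Preliminaries

The letters $C,c$ denote positive absolute constants that may change from line to line. Distances are in the $\ell^\infty$ norm, and paths are simple. The four lemmas of this section are proved in the appendix.

### 2.1 Planar Duals

Draw $H$ with its vertices at the centers of the unit squares of $\mathbb Z^2$, which we call *pixels*. The bounded faces of $H$ become a set $D\subset\mathbb Z^2$. Its complement $O=\mathbb Z^2\setminus D$ is connected, because the outer face of $H$ is. Any finite set with connected complement is called a *domain*. No cycle in a domain surrounds a point of $O$. We place $D$ in the interior of $\mathbb B=[0,N]^2$, where $N\ge4$ is a power of two and $N=O(n)$.

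A *forest rooted at* $K\supseteq O$ assigns an outgoing lattice edge to each vertex outside $K$, with no directed cycle. Following these edges from $v$ gives the *branch* of $v$, which ends at its *root* in $K$. Let $w(X)$ be the number of forests rooted at $O\cup X$. By the matrix-tree theorem,
$$w(X)=\det\Delta_{D\setminus X},$$
where $\Delta_U$ is $4I$ minus the adjacency matrix of $U$.

The *area* of an oriented curve is $\operatorname{ar}(\gamma)=\int_\gamma x\,dy$. For a closed curve this is the integral of its winding number over the plane.

An *instance* consists of a domain $D$, distinct vertices $a,b\in D$ that each have a neighbor in $O$, and an integer $A$. We write
$$\mathcal P=\{a\text{–}b\text{ paths }\gamma\text{ in }D:\operatorname{ar}(\gamma)=A\},\qquad Z=\sum_{\gamma\in\mathcal P}w(\gamma).$$
The law $w/Z$ is that of loop-erased random walk across $D$, conditioned on its area. Section 4.5 reduces Theorem 1.1 to instances.

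Let $I$ be a subpath of an $a$–$b$ path $\gamma$, with ends $x\neq y$. The parts of $\gamma$ before and after $I$ form its *context*. Let $K(I)$ consist of $O$ and the vertices of the context, including $x$ and $y$. An *arc* for this context is an $x$–$y$ path with no other vertex in $K(I)$.

### 2.2 Quadtrees

For a vertex set $K\supseteq O$, start with $\mathbb B$ and repeatedly quarter every square of side $r\ge2$ at distance less than $r$ from $K$. The resulting closed squares are the *cells* of $\mathcal Q(K)$. Their corners and boundaries form a plane graph, the *skeleton*, whose edges we call *segments*.

- **(Q1)** A cell of side $r$ is at distance less than $3r$ from $K$, and at distance at least $r$ if $r\geq2$.
- **(Q2)** The sides of touching cells differ by a factor of at most 2.
- **(Q3)** Disjoint segments of lengths $r,r'$ are at distance at least $\max(r,r')/2$.

The first holds because the parent of a cell was split and the cell was not. If a cell of side $r$ touched one of side $r'\le r/4$, it would be at distance less than $4r'\le r$ from $K$, which proves (Q2). Every segment is a full side of a cell, so all cells touching a segment of length $r$ have side at least $r/2$. This gives (Q3).

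Each cell is bounded by at most eight segments. Adding one point to $K$ adds $O(\log N)$ cells.

We measure the contact between two sets by
$$\kappa(X,Y)=\#\{\text{dyadic squares }Q\subseteq\mathbb B:\ \operatorname{dist}(Q,X),\operatorname{dist}(Q,Y)\le4\operatorname{side}(Q)\},$$
where dyadic squares have side at least 1. This quantity is symmetric, and it is monotone and subadditive in each argument. It is $O(\log N)$ when $X$ is a point. It does not matter whether a lattice path is regarded as a curve or as a vertex set.

A *chain* is a sequence of squares or line segments in which consecutive members intersect and have sizes within a factor of 2. A connected family of $m$ cells can be traversed by a chain of length at most $2m$.

**Lemma 2.1.** *Fix $\lambda\ge1$ and a chain of length $m$. There are $O_\lambda(m+\log N)$ dyadic squares $Q$ that lie within distance $\lambda\operatorname{side}(Q)$ of a member of size at most $\lambda\operatorname{side}(Q)$. Consequently, if a path or walk $X$ meets $m$ cells of $\mathcal Q(K)$, then $m\le\kappa(X,K)\le C(m+\log N)$.*

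### 2.3 Wilson's Algorithm and Random Walks

In a uniform forest rooted at $K$, the branch of $v$ is distributed as the loop erasure of a simple random walk from $v$ stopped on $K$ [Wil]. Given that branch $P$, the rest is a uniform forest rooted at $K\cup P$. The next estimate can therefore be applied to several branches in succession.

**Lemma 2.2.** *Let $K\supseteq O$ be connected. In a uniform forest rooted at $K$, the branch $P$ of any given vertex satisfies $\Pr[\kappa(P,K)\ge t]\le N^Ce^{-ct}$.*

A forest rooted at $K$ is *$L$-regular* if $\kappa(P,K)\le L$ for every path $P$ in it, and $\kappa(P,P')\le L$ for every two edge-disjoint paths in it. These paths need not respect the orientation.

**Lemma 2.3.** *There is $L_0=C\log N$ such that, for every connected $K\supseteq O$, at least half of the forests rooted at $K$ are $L_0$-regular.*

We take $L_0\ge\max(10,\log N)$, and large enough that $\kappa(X,Y)\le L_0$ whenever $X$ is a vertex or a lattice edge. Finally, put $W(X)=w(X)/w(\varnothing)$.

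**Lemma 2.4.** *Let $X,Y\subseteq D$ be disjoint, and let $\mathcal S$ be a family of dyadic squares. Suppose that, for each power of two $r$, every closed walk in $D$ that meets both $X$ and $Y$ and has diameter in $[r,2r)$ meets a member of $\mathcal S$ of side $r$. Then*
$$e^{-C|\mathcal S|}\,W(X)W(Y)\le W(X\cup Y)\le W(X)W(Y).$$

## 3 Overview of Algorithm and Analysis

Given a path $\gamma$, let $\rho(p,p')$ be the least size of a connected family of cells of $\mathcal Q(O\cup\gamma)$ that covers both $p$ and $p'$. This satisfies the triangle inequality. The *depth* of $\gamma$ is $\max_{p\in\mathbb B}\rho(p,O)$.

**Theorem 3.1.** *In every instance, the paths in $\mathcal P$ of depth at least $m$ have total weight at most $N^Ce^{-cm}Z$.*

The bound is relative to $Z$, which may be an exponentially small part of the weight of all $a$–$b$ paths. To prove it, we must improve a deep path without changing its area.

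A deep path has long fingers on both sides. Cutting off one of them gains a factor $e^{cm}$, and we restore the area by trimming another. Trimming may take many cuts, each costing a polynomial factor. We make a cut only when the discarded piece is unlikely enough to pay for it. When no such cut remains, what is left of the finger is simple enough to be redrawn with exactly the required area.

A quadtree whose cells are all near $O$ can be decomposed along curves with $O(\log N)$ segments. Each segment leaves $O(1)$ choices for the next, so there are only polynomially many such curves. By Lemma 2.4, the weight of a path factors across each curve up to a polynomial. A dynamic program that stores weighted samples of partial paths then gives the following.

**Theorem 3.2.** *Given an instance and $\delta\in(0,1)$, one can compute in time $\mathrm{poly}(N,1/\delta)$ a random list of paths $\gamma\in\mathcal P$ with masses $\mu(\gamma)\geq0$ such that, for every fixed $f:\mathcal P\to[0,1]$,*
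$$\Pr\Big[\Big|\sum_\gamma\mu(\gamma)f(\gamma)-\sum_{\gamma\in\mathcal P}w(\gamma)f(\gamma)\Big|>\delta Z\Big]\le\delta.$$

Sections 4.1–4.3 prove Theorem 3.1, and Section 4.4 proves Theorem 3.2.

## 4 Algorithm

### 4.1 Arcs with Prescribed Area

**Proposition 4.1.** *Fix the context of a subpath $I$ with ends $x,y$, and put $K=K(I)$. Let $m\ge\log N$, let $\eta_1,\eta_2$ be arcs with $\kappa(\eta_i,K)\le m$, and let $\beta$ be an integer between their areas, inclusive. Then*
$$\sum_{\text{arcs }\eta:\ \operatorname{ar}(\eta)=\beta}w(K\cup\eta)\ \ge\ e^{-Cm}\,w(K).$$

We first find one suitable arc, and then steer a random walk along it.

**Lemma 4.2.** *Under these hypotheses, there are a vertex $z$ and an arc $g$ of area $\beta$ consisting of $O(m)$ segments of $\mathcal Q(K\cup\{z\})$.*

*Proof.* Let $G$ consist of $\eta_1$, $\eta_2$, and all lattice edges in those cells of $\mathcal Q(K)$ that have side at least 2 and meet $\eta_1\cup\eta_2$. By (Q1), $G$ meets $K$ only in $x$ and $y$. The set $K\setminus\{x,y\}$ is connected, unbounded and adjacent to both $x$ and $y$. Hence no cycle of $G$ has a point of $K$ strictly inside it.

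All $x$–$y$ paths in $G$ traverse the same sequence of blocks, with the same entry and exit vertices. Each of these blocks is either a unit segment or is bounded by a simple cycle. Such a cycle lies in the skeleton, since the edges of an included cell belong to one block. It therefore bounds a disc that is a union of cells. Because $x$ and $y$ are not strictly inside this disc, the entry and exit lie on its boundary, and the other blocks of the sequence lie outside it.

These discs contain $O(m)$ cells in total. Indeed, take such a cell, of side $r$, and join it by a straight line to a nearest point of $K$. The line meets the boundary of the disc within distance $3r$ of both ends. The meeting point lies in a cell that meets $\eta_1\cup\eta_2$, and that cell has side at most $3r$. Now apply Lemma 2.1 to the at most $2m$ cells meeting $\eta_1\cup\eta_2$.

In each disc, the area of any path from entry to exit lies between the areas of the two boundary routes. So $\beta$ lies between the areas of the two arcs that always take the smaller, or always the larger, route. Switching one disc at a time, we find two arcs that differ only by passing on opposite sides of one disc, with $\beta$ between their areas.

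We now shrink this disc. If it has several cells, its skeleton is 2-connected, so some skeleton path cuts it into two smaller discs. We can pass from one arc to the other by switching across these discs in turn, and we keep a switch that straddles $\beta$. If the disc is a single square of side at least 2, we quarter it and continue.

Eventually the disc is a pixel. The two areas then differ by 1, so one equals $\beta$. All the squares we quartered contain a corner $z$ of this pixel, so the arc lies in the skeleton of $\mathcal Q(K\cup\{z\})$ and has $O(m+\log N)$ segments. If there were no discs to begin with, take $g=\eta_1$ and $z=x$. ∎

*Proof of Proposition 4.1.* Run a random walk from $x$ until its first positive time in $K$. By Wilson's algorithm, it ends at $y$ with loop erasure $\eta$ with probability $w(K\cup\eta)/(4w(K))$. Let $e_1,\dots,e_k$ be the segments of $g$, with lengths $r_i$. Note that $r_1=r_k=1$. We show that the loop erasure is an arc of area $\beta$ with probability at least $c^k$.

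Fix a small absolute constant $\varepsilon$, and then a large power of two $r_0$. Call $e_i$ *long* if $r_i\ge r_0$. For a long segment, choose coordinates in which it runs from $(0,0)$ to $(r,0)$, and set
$$R_i=[r/4,3r/4]\times[-r/32,r/32].$$
Its *gate* $G_i$ is the left side of $R_i$. For any other segment, $G_i$ is its initial point. Put $G_{k+1}=\{y\}$. By (Q1)–(Q3), each $R_i$ is at distance at least $cr_i$ from $K$, from the other segments and from the other rectangles.

In the right half of $R_i$ we can make $e_i$ go around a *bump*, consisting of some full rows of $r_i/4$ pixels and one partial row. A bump changes the area by any chosen integer of absolute value at most $r_i^2/128$.

Stage $i$ begins when the walk first reaches $G_i$. The *plan* $\Pi_i$ consists of the current loop erasure, a straight connection along $G_i$ to $e_i$, and the remainder of $g$. We maintain that $\Pi_i$ is an arc and that
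$$|\operatorname{ar}(\Pi_i)-\beta|\le r_i^2/128\ \text{ if }e_i\text{ is long},\qquad\operatorname{ar}(\Pi_i)=\beta\ \text{ otherwise}.\tag{1}$$
Initially $\Pi_1=g$. At stage $i$, insert a bump if necessary to obtain an arc $\Pi_i'$ of area $\beta$. Let $b_i$ be its portion from the current position to $G_{i+1}$.

If $r_i\le r_0$, require the walk to follow $b_i$ exactly. This has probability at least $4^{-Cr_0}$ and gives $\Pi_{i+1}=\Pi'_i$.

If $r=r_i>r_0$, then both neighboring segments are long. Extend $b_i$ straight through $G_{i+1}$ for distance $r/16$. After scaling by $1/r$, these curves have bounded length, and so form a precompact family up to parametrization and translation. By Donsker's theorem and the full support of Wiener measure, with probability at least $c(\varepsilon)$ the walk follows the extended curve within distance $\varepsilon r$, under a monotone matching of parameters. We require this behavior up to its first visit to $G_{i+1}$.

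By the separation noted above, the stopped walk avoids $K$, the remainder of $g$ and the later rectangles, except at its final point. Thus $\Pi_{i+1}$ is an arc.

The new piece of the walk can meet the earlier trace only within $O(\varepsilon r)$ of the center of $G_i$. By the monotone matching in the previous stage, the earlier walk remained within $O(\varepsilon r)$ of that center once it came this close. So the part of the old loop erasure that is now erased also lies there. It follows that $\Pi_i'$ and $\Pi_{i+1}$ agree outside the $O(\varepsilon r)$-neighborhood of $b_i$, a polygon without holes of area $O(\varepsilon r^2)$. The implied constants do not depend on $\varepsilon$ or $r_0$.

Close both arcs with the same path in $K$. The resulting curves are simple, so their winding numbers lie in $\{-1,0,1\}$, and these numbers agree outside the polygon. Hence $|\operatorname{ar}(\Pi_{i+1})-\beta|\le C\varepsilon r^2$. For small $\varepsilon$ this gives (1), since $r_{i+1}\ge r/2$.

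Each stage succeeds with conditional probability at least $c$, and the last stage is followed exactly. Since $k=O(m)$, the proposition follows. ∎

### 4.2 Flips and Brackets

A *configuration* is a pair $(\gamma,\Phi)$, where $\gamma$ is an $a$–$b$ path in $D$ of any area and $\Phi$ is a forest rooted at $O\cup\gamma$. Exactly $Z$ configurations have area $A$.

Fix a spanning tree $T_O$ of $O\cap\mathbb B$ that contains all but one edge of $\partial\mathbb B$, and fix an edge from $O$ to $a$. Together with $\gamma$ and $\Phi$, these form a spanning tree $T$ of the grid in $\mathbb B$. This tree determines the configuration.

For an edge $e\notin T$, let $F_e$ be the set of pixels enclosed by its fundamental cycle. By planar duality, these sets are the subtrees of a rooted tree on the pixels. In particular, they are nested or disjoint. If $p$ is the pixel of $F_e$ that has $e$ as a side, the other sides $e'\notin T$ of $p$ are the *children* of $e$. The set $F_e$ is the disjoint union of $\{p\}$ and their sets $F_{e'}$.

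If the fundamental cycle of $e$ lies in $D$, it meets $\gamma$ in a subpath, possibly empty or a single point. The rest of $\gamma$ is joined to $O$ without meeting the cycle, and so lies strictly outside it.

Call $e$ a *flip edge* if its cycle lies in $D$ and contains an edge of $\gamma$. The cycle then consists of a subpath $I_e$ of $\gamma$ and a *cut* $\sigma_e$, made of $e$ and two branches. Replacing $I_e$ with $\sigma_e$ gives a path $\gamma^e$ with
$$\operatorname{ar}(\gamma)-\operatorname{ar}(\gamma^e)=\pm|F_e|.$$
The *sign* of $e$ is positive when $F_e$ is on the left of $I_e$. To *flip* $e$, add it to $T$ and delete an edge of $I_e$. This gives a configuration with path $\gamma^e$. We need three facts.

- **(F1)** If flip edges $e,e'$ have the same sign and $I_e,I_{e'}$ share an edge, then one of these subpaths contains the other. Indeed, $F_e$ and $F_{e'}$ share a pixel, so they are nested, and the rest of $\gamma$ lies outside the larger cycle.
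- **(F2)** Call a child $e'$ of a flip edge $e$ *exposed* if its cycle shares an edge with $I_e$. Then $e'$ is a flip edge of the same sign, and $I_{e'}\subseteq I_e$. The at most three exposed children cover all but at most three edges of $I_e$. This follows from the decomposition of $F_e$.
- **(F3)** Let $e\ne e'$ be flip edges with $I_{e'}\subseteq I_e$. After flipping $e'$, the edge $e$ is still a flip edge and $\gamma^e$ is unchanged. Indeed, $\gamma^e$ avoids the deleted edge, so it remains the unique $a$–$b$ path through $e$ in $T+e$. If $e'$ is an exposed child, comparing winding numbers shows that $F_e$ becomes $F_e\setminus F_{e'}$.

A *bracket* is a flip edge $e$ such that $A$ lies between $\operatorname{ar}(\gamma)$ and $\operatorname{ar}(\gamma^e)$, inclusive. The next lemma says that the ability to jump over the area $A$ is almost as good as attaining it.

**Lemma 4.3.** *For $L\ge L_0$, at most $e^{CL}Z$ configurations have both an $L$-regular forest and a bracket.*

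*Proof.* Configurations of area $A$ contribute at most $Z$. Take any other such configuration $(\gamma_0,\Phi_0)$ and a bracket $e$. With $\Lambda\ge3$ a large constant to be chosen, repeat the following.

1. If an exposed child of $e$ is a bracket, replace $e$ by that child.
2. Otherwise, if an exposed child $e'$ has $\kappa(I_{e'},K(I_{e'}))\ge\Lambda L$, flip $e'$, deleting the first edge of $I_{e'}$.
3. Otherwise, stop.

In step 2 the area moves toward $A$ without reaching it, so $e$ remains a bracket by (F3). The set $F_e$ shrinks at each step, so the process stops.

Suppose it makes $j$ flips. Denote the discarded subpaths by $\eta_1,\dots,\eta_j$, their replacements by $\sigma_1,\dots,\sigma_j$, and the successive paths by $\gamma_1,\dots,\gamma_j$. At the end, put $\eta=I_e$, $\sigma=\sigma_e$ and $K=K(\eta)$.

*Discarded paths are not reused.* Each $\eta_i$ has at least two edges, since $\Lambda L>L_0$. Just before its flip, the boundaries of $F_e$ and $F_{e'}$ both run along $\eta_i$, with the discs on the same side. They therefore contain the same pixels at each interior vertex of $\eta_i$. After the flip, no such vertex touches $F_e$. So no later cut or path $\gamma_l$, $l\geq i$, contains an interior vertex or an edge of $\eta_i$.

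*The final context has many completions.* The only edges that ever enter the forest are edges of discarded paths. Hence each of $\sigma_1,\dots,\sigma_j,\sigma$ consists of its flip edge and two paths in $\Phi_0$, and all these paths are edge-disjoint. Since $K\subseteq O\cup\gamma_0\cup\sigma_1\cup\dots\cup\sigma_j$, regularity gives
$$\kappa(\sigma,K)\le(2+4j)L.$$
The stopping rule and (F2) give $\kappa(\eta,K)\le3\Lambda L+3L$. Since $e$ is a bracket, Proposition 4.1 applies to $\eta$ and $\sigma$. The paths in $\mathcal P$ with this context thus have total weight at least
$$e^{-C(\Lambda+j)L}\,w(K).\tag{2}$$

*Few configurations lead to this context.* Adding $\eta$ without its first edge to the final forest gives a forest $\Psi$ rooted at $K$. Reveal the branches of $\Psi$ from the second vertices of $\eta,\eta_j,\dots,\eta_1$, in that order.

Just before the turn of $\eta_i$, the roots and revealed vertices form the set $O\cup\gamma_i\cup\dots\cup\gamma_j$. This set avoids the interior of $\eta_i$, and contains the set $K(\eta_i)$ from the time of the $i$th flip. The newly revealed piece is therefore $\eta_i$ without its first edge. Its contact $\kappa$ with the revealed set is at least $\Lambda L-L\geq\Lambda L/2$.

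By Lemma 2.2 and a union bound over the starting vertices, at most $N^{C(j+1)}e^{-c\Lambda jL}w(K)$ forests $\Psi$ can occur. The original tree is recovered from the context and $\Psi$ by changing at most $2j+1$ edges, which costs another factor $N^{C(j+1)}$.

Now sum over contexts using (2). Each path in $\mathcal P$ has at most $N^4$ contexts, so the number of configurations is at most
$$Z+Z\sum_{j\ge0}N^{C(j+1)}\,e^{-c\Lambda jL}\,e^{C(\Lambda+j)L}.$$
The constants $C,c$ here do not depend on $\Lambda$, and $L\ge\log N$. For a large enough constant $\Lambda$, the series is geometric with ratio at most $1/2$. ∎

### 4.3 Conditioned Paths Have Small Depth

**Lemma 4.4.** *If $Y$ is a subpath of $\gamma$ with ends $u\ne y$, then $\rho(u,y)\le\kappa(Y,K(Y))$.*

*Proof.* Let $\widehat K$ be the connected closed set formed by $O$ with its lattice edges, the context of $Y$, and edges joining $a$ and $b$ to $O$. Consider the points at least as close to $Y$ as to $\widehat K$, and the points at least as close to $\widehat K$ as to $Y$. Both sets are closed. Both are connected, since moving straight toward a nearest point of $Y$, respectively $\widehat K$, preserves the inequality.

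Two closed connected sets that cover the plane have connected intersection, by unicoherence. This intersection contains $u$ and $y$ and avoids $\partial\mathbb B$. By (Q1), every cell of $\mathcal Q(O\cup\gamma)$ that meets it is counted by $\kappa(Y,K(Y))$. ∎

*Proof of Theorem 3.1.* Put $h=m/10$. We may assume $h\ge20L_0$, since otherwise the bound is trivial. By Lemma 2.3, it suffices to count configurations $(\gamma,\Phi)$ in which $\gamma\in\mathcal P$ has depth at least $m$ and $\Phi$ is $L_0$-regular.

In such a configuration, every vertex is within $\rho$-distance $L_0$ of its root. We measure distances from an edge of $\gamma$ at its first vertex. Then some edge $z$ of $\gamma$ has $\rho(z,O)\ge9h$.

**Step 1: fingers on both sides.** We claim that if an edge $z'$ of $\gamma$ has $\rho(z',O)\ge3h$, then there is a flip edge $e$ of each sign such that $I_e$ contains $z'$ and has both ends at distance between $h/2$ and $2h$ from $z'$. Call the flip edges obtained in this way *deep*.

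Let $p$ be the pixel on the desired side of $z'$. List the edges $e$ with $p\in F_e$ in increasing order of $F_e$. The first is a side of $p$, consecutive ones are sides of a common pixel, and the last is on $\partial\mathbb B$. Take the first that has an endpoint at distance at least $h$ from $z'$. The roots of its endpoints are at distance between $h-L_0-1$ and $h+L_0+1$ from $z'$. So they lie on $\gamma$, and the cycle of $e$ lies in $D$. As a side of $p\in F_e$, the edge $z'$ is not outside this cycle. Hence $z'\in I_e$, proving the claim.

**Step 2: a compatible pair.** Say that two subpaths *interlace* if they share an edge and neither contains the other. We claim that some two deep flip edges of opposite signs have subpaths that do not interlace.

Suppose not. Take a positive deep subpath $I$ containing $z$. By Step 1, there are negative deep subpaths $J_1$ and $J_2$ containing the edges just before and just after $I$, respectively. Neither contains $I$, so neither contains the other. By (F1) they share no edge, and $J_1$ precedes $J_2$.

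The edge just before $J_1$ is at distance at least $5h-2$ from $O$, so it lies in a positive deep subpath $I'$. By assumption $I'$ shares an edge with $J_2$. It therefore contains $J_1$, a contradiction.

We can thus name deep flip edges $e_1,e_2$ of opposite signs so that either

- $I_{e_1}\subseteq I_{e_2}$, or
- $I_{e_1}$ and $I_{e_2}$ share no edge, and $|F_{e_1}|\le|F_{e_2}|$.

Flip $e_1$, deleting the last edge of $I_{e_1}$, and call the new path $\gamma'$. Then $e_2$ is a bracket of the new configuration. In the first case this follows from (F3). In the second, the cycle and sign of $e_2$ are unchanged, and $|F_{e_1}|\le|F_{e_2}|$. In both cases the new cut $\sigma'$ of $e_2$ is contained in its old cut, and avoids the interior of $I_{e_1}$.

**Step 3: the gain.** Put $K'=O\cup\gamma'\cup\sigma'$. Removing the edges of $\sigma'$ from the new forest leaves a forest $\Psi$ rooted at $K'$. It contains $I_{e_1}$, without its last edge, as a branch directed backward.

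Let $y$ be the last vertex of $I_{e_1}$. Since $e_1$ is deep, Lemma 4.4 gives a final piece $Y$ of $I_{e_1}$, from some vertex $u$ to $y$, with $\kappa(Y,K(Y))\ge h/2$. Reveal the branch of $u$ in $\Psi$. The roots and revealed vertices now contain $K(Y)$. Next reveal the branch of the predecessor of $y$. The new piece is $Y$ without its last edge, so its contact with the revealed set is at least $h/2-L_0\ge h/4$.

By Lemma 2.2, at most $N^Ce^{-cm}w(K')$ forests $\Psi$ can occur for a given triple $(\gamma',\sigma',e_2)$. The triple and $\Psi$ determine $(\gamma,\Phi)$ up to $N^C$ choices. The number of configurations being counted is therefore at most
$$N^Ce^{-cm}\sum_{(\gamma',\sigma',e_2)}w(K'),\tag{3}$$
where the sum is over triples that occur.

**Step 4: restoring the area.** Fix such a triple. At least $w(K')/2$ forests $\Psi'$ rooted at $K'$ are $L_0$-regular. For each of them, $\Psi'\cup(\sigma'-e_2)$ is a forest rooted at $O\cup\gamma'$, and $e_2$ is a bracket with cut $\sigma'$.

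This forest is $9L_0$-regular. Each of its paths consists of at most two paths of $\Psi'$ and one subpath of $\sigma'-e_2$. All contacts involving a path of $\Psi'$ are bounded by the regularity of $\Psi'$, because $\sigma'\subseteq K'$. Subpaths of $\sigma'-e_2$ are paths of the original regular forest $\Phi$, and share no edge with $\sigma_{e_1}$. So two edge-disjoint ones have contact at most $L_0$, and each has contact at most $3L_0$ with $O\cup\gamma'\subseteq O\cup\gamma\cup\sigma_{e_1}$.

The resulting configuration and the edge $e_2$ determine the triple and $\Psi'$. By Lemma 4.3, the sum in (3) is at most $N^Ce^{9CL_0}Z\le N^{C'}Z$. ∎

### 4.4 Algorithm Details and Correctness

Fix $m=\lceil C\log(N/\delta)\rceil\ge\log N$ so that paths of depth at least $m$ have total weight at most $\delta Z$. In this section, "polynomial" means polynomial in $N$ and $1/\delta$.

**Regions.** A *fence* is a simple path or cycle made of at most $16m+1$ sides of dyadic squares, with consecutive lengths within a factor of 2. A *region* is the set of pixels enclosed by a simple cycle formed from a fence and a possibly empty path of $T_O$. We regard the fence as part of the region's data. There are $N^Ce^{Cm}$ regions. The whole box is a region, whose fence is the edge of $\partial\mathbb B$ missing from $T_O$.

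Let $R^\circ$ be the polygon $R$ translated by $(-\frac12,-\frac12)$. Its lattice points are the lower left corners of the pixels of $R$.

If an edge of $D$ crosses $\partial R^\circ$, then one of its ends lies on the fence. To see this, note that the two corresponding pixels share a side on $\partial R$. That side contains the upper or right end of the edge. This end is in $D$, so the side is not in $T_O$.

**Fragments.** A *fragment* in $R$ is a set of disjoint oriented simple curves in $R^\circ$, made of halves of edges of $D$. Each curve starts at $a$ or on $\partial R^\circ$, and ends at $b$ or on $\partial R^\circ$. We also require each fence segment of length $r\ge2$ to be at distance at least $r$ from the vertices of the fragment. The weight $W(X)$ of a fragment is that of its vertex set.

The *type* of a fragment records its region, the start–end pairs of its curves, and its total area. A curve can cross $\partial R^\circ$ only beside a unit segment of the fence, so there are $O(m)$ possible crossing points. Disjoint curves in a disc connect these in $e^{O(m)}$ ways. The area is a half-integer of size $O(N^3)$. Hence there is a polynomial upper bound $\Theta$ on the number of types.

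Let $X$ be a fragment in $R$, and let $Y\subseteq D\setminus R^\circ$. A closed walk in $D$ that meets both must meet the fence. If its diameter is in $[r,2r)$, the fence segment it meets has length at most $2r$. Lemmas 2.1 and 2.4 therefore give
$$B^{-1}W(X)W(Y)\le W(X\cup Y)\le W(X)W(Y),\qquad B=e^{Cm}.\tag{4}$$

**Derivations.** A pair $(R,X)$ of a region and a fragment in it is a *leaf* if $X$ is empty or $R$ is one pixel. It is *derivable* if it is a leaf, or if $R$ can be partitioned into between two and eight regions on which the restrictions of $X$ are derivable.

For a derivable pair other than a leaf, the first such partition in a fixed order is *canonical*. Given $(R,X)$, dynamic programming over regions tests derivability and finds the canonical partition in polynomial time. Iterating canonical partitions gives a *derivation tree* with at most $2N^2$ nodes.

**Lemma 4.5.** *If $\gamma$ has depth less than $m$, then $(\mathbb B,\gamma)$ is derivable.*

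*Proof.* Every skeleton vertex of $\mathcal Q(O\cup\gamma)$ is within $8m$ segments of $O$. Extend $T_O$ to a spanning tree of the skeleton by breadth-first search from $O$. Each fundamental cycle then encloses a region, and each cell is also a region. By (Q1), $\gamma$ restricts to a fragment in all of them.

By planar duality, the region enclosed by a fundamental cycle is the disjoint union of one cell and at most seven smaller such regions. A cell is either a pixel or contains no vertex of $\gamma$, so it gives a leaf. Induction completes the proof. ∎

Set $\Lambda=\Theta/\delta$ and $M=\lceil4N^2B\Lambda/\delta^3\rceil$.

> **Algorithm 1.** Process the regions $R$ in increasing order of size. For each, store some fragments $X$ with multipliers $\xi(R,X)$, as follows.
>
> 1. Make every leaf $(R,X)$ a candidate, with $\hat\xi=1$.
> 2. Try every partition of $R$ into two to eight regions, with every choice of one stored fragment per part. If the union $X$ is a nonempty fragment in $R$ and the partition is canonical for it, make $(R,X)$ a candidate. Let $\hat\xi$ be the product of the multipliers of the parts.
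> 3. For each type $q$, let $\widehat Z_q$ be the sum of $\hat\xi\,W(X)$ over its candidates. Put $\theta_q=\widehat Z_q/M$.
> 4. For each candidate of type $q$, round $\min\{1,\hat\xi\,W(X)/\theta_q\}$ up to a power of two $p$. Independently store it with probability $p$, with multiplier $\xi=\hat\xi/p$.
>
> Output the paths of area $A$ stored for $\mathbb B$, with masses $\mu(\gamma)=\xi(\mathbb B,\gamma)\,w(\gamma)$.

We set $\hat\xi=0$ for pairs that are not candidates, and $\xi=0$ for pairs that are not stored.

*Proof of Theorem 3.2.* Let $Z_q$ be the sum of $W(X)$ over all fragments of type $q$, derivable or not. We first analyze the *capped* process, which uses $\theta_q=\min\{\widehat Z_q,\Lambda Z_q\}/M$. Given the past, the multipliers in one region are independent, and
$$\mathbb E[\xi\mid\text{past}]=\hat\xi,\qquad
\mathbb E[\xi^2\mid\text{past}]\le\hat\xi^2+\hat\xi\,\frac{\Lambda Z_q}{M\,W(X)}.\tag{5}$$

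Apply the first identity to the nodes of a derivation tree, in reverse order of processing. This gives $\mathbb E\xi=\mathbb E\hat\xi=1$ for every derivable pair. Thus $\mathbb E\widehat Z_q\le Z_q$. By Markov's inequality, the cap is never used, and the two processes agree, with probability at least $1-\Theta/\Lambda=1-\delta$.

For derivable $\gamma,\gamma'\in\mathcal P$, expand $\mathbb E[\xi(\mathbb B,\gamma)\xi(\mathbb B,\gamma')]$ in the same order. Squares occur only at nodes common to both derivation trees. At such a node, the first term of the bound in (5) passes the square to the children. The second term leaves only first powers throughout the subtree. Hence
$$\mathbb E[\xi(\mathbb B,\gamma)\xi(\mathbb B,\gamma')]\le\sum_\alpha\ \prod_{(R,X)\in\alpha}\frac{\Lambda Z_{q(R,X)}}{M\,W(X)},\tag{6}$$
where $\alpha$ ranges over sets of common nodes with pairwise disjoint regions. The empty set contributes 1.

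Fix $\alpha=\{(R_i,X_i)\}_{i=1}^j$, with types $q_i$. Any $\gamma'\in\mathcal P$ containing these nodes has the form $Y\cup X_1\cup\dots\cup X_j$, where $Y$ is its part outside the polygons $R_i^\circ$. Replacing the $X_i$ by arbitrary fragments of the same types gives another path in $\mathcal P$. Different choices of $Y$ and the replacements give different paths. With $\overline Z=Z/w(\varnothing)$, the two inequalities in (4) therefore yield
$$\sum_{\gamma'\supseteq\alpha}W(\gamma')\prod_i\frac{Z_{q_i}}{W(X_i)}\ \le\ \sum_YW(Y)\prod_iZ_{q_i}\ \le\ B^j\,\overline Z.$$
Each $\gamma$ has at most $\binom{2N^2}{j}$ sets $\alpha$ of size $j$. Summing (6) gives
$$\operatorname{Var}\Big(\sum_\gamma\mu(\gamma)f(\gamma)\Big)\le Z^2\Big[\big(1+B\Lambda/M\big)^{2N^2}-1\Big]\le\delta^3Z^2.$$

By Lemma 4.5 and the choice of $m$, the mean of this sum is within $\delta Z$ of $\sum_{\mathcal P}wf$. Chebyshev's inequality now bounds the error of the capped process by $2\delta Z$, except with probability $\delta$.

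It remains to bound the running time. Given the past, the number of fragments that Algorithm 1 stores for one type is a sum of independent indicators with mean at most $2M$. By Chebyshev's inequality, no type stores more than $4M$, except with probability $\Theta/M\le\delta$. Weights are ratios of integer determinants. Nonzero multipliers are powers of two between 1 and $\widehat Z_q/W(X)$, so they have polynomial bit length when the cap is not exceeded.

On these events the algorithm takes polynomial time. We stop it with an empty list if it exceeds that bound. Replacing $\delta$ by $\delta/3$ completes the proof. ∎

### 4.5 From Paths to Partitions

*Proof of Theorem 1.1.* Partitions of $H$ into two connected parts correspond to simple cycles $\chi$ in the dual graph $H^*$. By tree duality, the weight $\tau(H[S])\tau(H[S'])$ equals the number of spanning trees of $H^*/\chi$. We distinguish two kinds of cycle.

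*Cycles through the outer face.* Cycles of length one or two can be listed directly. Group the others by their two edges at the outer face, taken in a fixed order. Within a group, the cycles correspond to the $a$–$b$ paths $\gamma$ in $D$ for fixed $a\ne b$, and have weight $w(\gamma)$.

For two paths $\gamma,\gamma'$ in a group, consider the difference of the indicator functions of their left parts. On $V(H)$ this equals the winding number of $\gamma-\gamma'$: the two functions change equally across each edge of $H$, and both vanish beside the first dual edge. The winding number is zero on all other pixels. So the size of the left part is $\operatorname{ar}(\gamma)$ plus a constant, which can be computed from any one path. Each group thus gives at most two instances.

*Cycles in $D$.* Here the weight is $w(\chi)$ times the effective conductance in $H^*$ between $\chi$ and the outer face. This conductance lies in $[1/n,2n]$.

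Let $a$ be the leftmost of the highest vertices of $\chi$, and call it the *anchor*. Then $\chi$ contains the edge from $a$ to $b=a+(1,0)$. Let $J_a$ consist of the vertices of $D$ vertically above $a$ or $b$. The set $D\setminus J_a$ is a domain, and $a,b$ are adjacent to its complement.

For each possible anchor, form the instances $(D\setminus J_a,a,b,A)$ with $A\in\{s,n-s\}$. Every path $\gamma$ in such an instance closes up, by the edge $ba$, to a cycle enclosing exactly $A$ vertices of $H$. Every desired cycle with anchor $a$ arises in this way.

The weight of $\gamma$ in this instance is $w(J_a\cup\gamma)$. Rescale it by a constant to
$$w_a(\gamma)=w(J_a\cup\gamma)/W(J_a).$$
Lemma 2.4 gives $w_a(\gamma)\le w(\gamma)$ for every such $\gamma$. If $a$ is the anchor of $\gamma$, a closed walk of diameter less than $2r$ meeting $J_a$ and $\gamma$ comes within $2r$ of $a$. Lemma 2.4 then applies with $O(1)$ squares per scale, and gives $w_a(\gamma)\ge N^{-C}w(\gamma)$.

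Consequently, the total rescaled weight of each instance is at most $nZ_s(H)$. To convert $w_a$ into the desired weight, we multiply it by a computable factor in $[0,N^C]$, taken to be zero if $a$ is not the anchor.

*Combining the instances.* Apply Theorem 3.2 to each of these polynomially many instances, with error $\delta/N^{C}$ for a sufficiently large $C$. Apply the conversion factors and merge the lists. This gives a random measure $\nu$ on valid partitions. For each fixed set $E$ of partitions, $\nu(E)$ differs from the true weight of $E$ by at most $\delta Z_s(H)/10$, except with probability $\delta/10$.

The total mass of $\nu$ is the required estimate. To sample, choose a listed partition with probability proportional to its mass, reporting failure if the total mass is zero. Applying the bound to $E$ and to the whole space shows that the output lies in $E$ with probability $\pi(E)\pm\delta$.

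For $\overline\pi$, include $|E(S,S')|\in[1,2n]$ in the conversion factor. For a set of allowed sizes, use the instances for all of them. ∎

## 5 A Note on Simple Connectivity

*Proof of Proposition 1.3.* Demaine, Lynch, Rudoy and Uno [DLRU] proved the following problem NP-complete. Given a rectangular grid graph $G$ with some vertices colored red or blue, extend the coloring so that each color induces a connected subgraph. We may assume that both colors occur initially.

Scale $G$ by a factor $t$, turning its edges into paths. Call the result the *frame*, and let $f=O(t|G|)$ be its number of vertices. A *pendant* is a connected set of further grid vertices joined to the frame by a single edge.

For each colored vertex $v$ and each path at $v$, attach a pendant of $v$'s color to the third of that path nearest $v$. Add more pendants in the same places until the numbers $p$ and $q$ of red and blue pendants are distinct odd primes, both $O(|G|)$. Give each red pendant $3fq$ vertices and each blue pendant $3fp$ vertices. Finally, change the size of one red pendant by an integer $d\in[-f,f]$.

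Each pendant fits in a rectangle of width $\Theta(t/|G|)$ and height $O(|G|^3)$. For a sufficiently large polynomial $t$, the construction is therefore realized by an induced subgraph $H_d$ of $\mathbb Z^2$.

Consider a balanced partition of $H_d$ into two connected parts. Each pendant has fewer than half the vertices, so it lies wholly in the part containing its attachment point. The difference of the part sizes is $3f(qi+pj)$ plus an error of at most $2f$, where $i,j$ are odd, $|i|\le p$ and $|j|\le q$. Balance forces $qi+pj=0$, so $(i,j)=\pm(p,-q)$.

Thus the red pendants are in one part and the blue pendants are in the other. Each colored vertex is enclosed in the frame by attachment points of its own color, so it belongs to their part. Restricting the partition to $G$ solves the coloring problem.

Conversely, extend a solution to the frame by splitting bichromatic paths in the middle. Some $d$ then makes the parts equal. Running the sampler on all the graphs $H_d$ of even order, and checking its outputs, gives an RP algorithm for the coloring problem. ∎

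## 6 Future Directions

Proposition 1.3 uses many holes, whereas two merged districts in a $k$-district plan of a rectangle leave at most $k-2$. It would be useful to extend Theorem 1.1 to boundedly many holes, or to boundedly many parts. The difficulty is in Theorem 3.1: a long corridor may then be needed for connectivity, and cannot be trimmed as a finger can.

It is also open whether our approach extends to the general grid-like lattices of [CPPT], and whether the degree of the polynomial can be made small enough for practical use.

## A Appendix: Deferred proofs

### A.1 Proof of Lemma 2.1

Let the members have sizes $r_1,\dots,r_m$, and fix a power of two $r$. Divide the members of size at most $\lambda r$ into maximal consecutive runs. A run of total size $\ell$ is within distance $\lambda r$ of $O_\lambda(1+\ell/r)$ dyadic squares of side $r$. Unless the run is the whole chain, it contains a member of size greater than $\lambda r/2$, so the additive 1 can be absorbed.

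The count at scale $r$ is therefore
$$O_\lambda\Big(1+\sum_{i:\,r_i\le\lambda r}r_i/r\Big).$$
Summing over $r$ proves the first claim.

For the second, (Q1) shows that every cell meeting $X$ is counted by $\kappa(X,K)$. Conversely, a counted square of side $r$ is within $4r$ of a point of $X$ that is within $9r$ of $K$. That point lies in a cell of side at most $9r$. Apply the first claim with $\lambda=9$. ∎

### A.2 Proof of Lemma 2.2

Put $d(v)=\max\{1,\operatorname{dist}(v,K)\}$. The Beurling estimate [LL1] states that, for connected infinite $K\subseteq\mathbb Z^2$, a walk from $v$ travels distance $r$ before hitting $K$ with probability at most $C(d(v)/r)^{1/2}$. All walks below are stopped on $K$.

On a cell of side $r$ we have $r\le d\le4r$. From such a cell, the walk stops before traveling distance $Cr$ with probability at least $1/2$. It therefore meets $O(1)$ cells of side $r$ in expectation. From a general vertex $v$, a second use of the estimate bounds this expectation by $C\min\{1,(d(v)/r)^{1/2}\}$. Summing over scales,
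$$\sum_{Q\in\mathcal Q(K)}\operatorname{side}(Q)^{1/4}\,\Pr\nolimits_v[\text{the walk meets }Q]\le C\,d(v)^{1/4}.$$

We finish with a weighted form of Khas'minskii's moment argument. Let $V$ be the number of cells met. Order any $j$ of them by their first hitting times, and apply the last inequality $j$ times with the strong Markov property. This gives $\mathbb E\binom Vj\le C^jN^{1/4}$. Hence
$$\mathbb E\big(1+\tfrac1{2C}\big)^V\le2N^{1/4}.$$
The branch is contained in the trace of the walk, so Markov's inequality and Lemma 2.1 complete the proof. ∎

### A.3 Proof of Lemma 2.3

Write $P_u$ for the branch of $u$, and $P_{v,u}$ for the branch of $v$ stopped on $K\cup P_u$. By Lemma 2.2 and a union bound, with probability at least $1/2$ all vertices $u,v$ satisfy
$$\kappa(P_u,K)\le L_0/4,\qquad\kappa(P_{v,u},K\cup P_u)\le L_0/4.$$

Take edge-disjoint directed paths $P,P'$ in the forest, starting at $v,u$. If $P_v$ and $P_u$ share an edge, at least one of $P,P'$ omits their first common edge. So, whether or not they share an edge, we may assume by symmetry that $P\subseteq P_{v,u}$. Then $\kappa(P,P')\le L_0/4$. Every path in the forest is a union of two directed paths, and subadditivity completes the proof. ∎

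### A.4 Proof of Lemma 2.4

We use the random walk loop measure [LL2, Chapter 9]. Give each rooted closed walk of length $t\ge1$ mass $4^{-t}/t$. Expanding the logarithm of the determinant shows that $\log\det\Delta_U$ equals $|U|\log4$ minus the total mass of closed walks in $U$. By inclusion–exclusion,
$$\log\frac{W(X)W(Y)}{W(X\cup Y)}$$
is the total mass of closed walks in $D$ that meet both $X$ and $Y$. This proves the upper bound, which does not use $\mathcal S$.

For the lower bound, it suffices to show that the closed walks of diameter in $[r,2r)$ meeting a given square of side $r$ have mass $O(1)$. There are $O(r^2)$ possible roots. Such a walk reaches distance $r/2$ from its root during its first half, or during the first half of its reversal.

The fourth-moment maximal inequality, together with the bound $C/t$ on transition probabilities over $\lfloor t/2\rfloor$ steps, shows that a random walk of length $t$ is such a closed walk with probability at most $Ct^{-1}\min\{1,t^2/r^4\}$. The total mass is therefore at most
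$$Cr^2\sum_{t\ge2}t^{-2}\min\{1,t^2/r^4\}=O(1).\qquad∎$$
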